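\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\wG}{\widehat G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic functions with vanishing gradient]
{Harmonic functions with vanishing gradient on acylindrically hyperbolic groups:
the Dirichlet problem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

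\begin{abstract}
We show that every locally finite Cayley graph of an acylindrically hyperbolic
group carries non-constant bounded harmonic functions whose gradient tends to
zero at infinity. Moreover, every bounded harmonic function is a pointwise limit
of harmonic functions with this property. The main result is the construction of
a single metrizable compactification of the group in which translates of finite
sets shrink to points and the Dirichlet problem is solvable for every
non-elementary random walk. No moment or symmetry assumption is needed. The
results apply to mapping class groups, where the gradient can be made to decay
polynomially, to $\mathrm{Out}(F_n)$, and to covers of closed manifolds.
\end{abstract}

\maketitle

\section{Introduction and general result}\label{s:intro}

The Dirichlet problem at infinity asks for a harmonic function with prescribed
continuous values on an ideal boundary. It is one of the basic links between the
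large scale geometry of a space and the behavior of random paths in it. See
\cite[Chapter IV]{Wo}.

Let $G$ be a non-elementary word hyperbolic group with Gromov boundary
$\partial G$, and let $\nu$ be the exit law of a simple random walk on $G$. If
$g_n\in G$ converges to $z\in\partial G$, then
\begin{equation}\label{e:model}
g_ns\to z\ \text{ for every }s\in G
\qquad\text{and}\qquad g_n\nu\to\delta_z\ \text{ weakly}.
\end{equation}
The second property says that $u(g)=\int\varphi(gz)\,\nu(dz)$ solves the
Dirichlet problem with data $\varphi\in C(\partial G)$. The first then shows
that $u$ has \emph{vanishing gradient}, that is,
\begin{equation}\label{e:grad}
\lim_{g\to\infty}\big(u(gs)-u(g)\big)=0\qquad\text{for every }s\in G .
\end{equation}
Here $g\to\infty$ means that $g$ leaves every finite set.

The Dirichlet problem at infinity was solved by Anderson \cite{And} and Sullivan
\cite{Su} in pinched negative curvature, and by Ancona \cite{Anc} on hyperbolic
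graphs. Ballmann \cite{Ba89,Ba95} treated non-positively curved spaces of rank
one. Woess \cite{Wo} and Kaimanovich \cite{Ka00} gave axioms on a
compactification which imply \eqref{e:model}. Karlsson \cite{Kar} solved the
problem for all groups with a non-trivial Floyd boundary, which include the
non-elementary relatively hyperbolic groups. Each of these results starts from a
compact boundary that the geometry already provides.

Property \eqref{e:grad} was recently studied for its own sake by Amir,
Gerasimova and Kozma \cite{AGK}, following work of Gournay. They regard the
existence of a non-constant harmonic function with vanishing gradient as a weak
form of hyperbolicity. There is no such function on a Cartesian product of two
infinite regular graphs, or on a group with infinite center. They construct one
on the amenable group $\Z_2\wr\Z^5$.

The standard weak form of hyperbolicity in group theory is acylindrical
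hyperbolicity \cite{Os}. The probabilistic boundary theory of these groups is
well developed. Maher and Tiozzo \cite{MT} proved that random walks converge to
the Gromov boundary of the hyperbolic space $X$ on which the group acts, and this
boundary is the Poisson boundary when the entropy is finite \cite{CFFT}. See
\cite{KM} for earlier work on mapping class groups. However, $\partial X$ is in
general not compact, and it does not control elements which are large in $G$ but
move a base point of $X$ by a bounded amount. The Floyd boundary is no
substitute, since it is trivial for most mapping class groups \cite{KN}.
Compactifications of mapping class groups with the first property in
\eqref{e:model} have been constructed by Hamenst\"adt \cite{Ha} and by Durham,
Minsky and Sisto \cite{DMS}, using structure that a general acylindrical action
does not have. To our knowledge, the following question has remained open.

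\begin{quote}
$\mathbf{(Q)}$ Does every Cayley graph of an acylindrically hyperbolic group
carry a non-constant harmonic function with vanishing gradient? More strongly,
does every such group have a non-trivial compact boundary on which
\eqref{e:model} holds?
\end{quote}

\noindent We answer both parts in the affirmative.

\begin{quote}
$\mathbf{(A)}$ There is one metrizable compactification on which
\eqref{e:model} holds for all non-elementary random walks at once. For
generating walks of finite entropy, the resulting harmonic functions with
vanishing gradient are dense, for pointwise convergence, among all bounded
harmonic functions.
\end{quote}

We now fix the setting. Let $(X,d)$ be a separable geodesic metric space with a
base point $o$, and write $(x|y)_w:=\frac12(d(w,x)+d(w,y)-d(x,y))$. We assume
that $X$ is hyperbolic: for some $\delta\ge0$,
\begin{equation}\label{e:hyp}
(x|z)_w\ge (x|y)_w\wedge(y|z)_w-\delta\qquad\text{for all }w,x,y,z\in X .
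\end{equation}
For $x,y\in X\cup\partial X$, let $(x|y)_o$ be the infimum of
$\liminf_n(x_n|y_n)_o$ over sequences in $X$ representing $x$ and $y$, where a
point of $X$ is represented by the constant sequence. Then \eqref{e:hyp} with
$w=o$ holds for all $x,y,z\in X\cup\partial X$. The product is infinite exactly
when $x=y\in\partial X$. The boundary $\partial X$ is separable and metrizable,
and $x_n\to\xi\in\partial X$ if and only if $(x_n|\xi)_o\to\infty$. See
\cite[Section 5]{Va}.

An isometric action of a group $G$ on $X$ is \emph{acylindrical} if for every
$\eps>0$ there are $R,N>0$ such that, whenever $d(x,y)\ge R$, at most $N$
elements of $G$ move both $x$ and $y$ by at most $\eps$. A subsemigroup of $G$
is \emph{non-elementary} if it contains two loxodromic elements with disjoint
pairs of fixed points in $\partial X$.

\smallskip
\emph{In all that follows, $G$ is a countable group with a non-elementary
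acylindrical action on $X$.}
\smallskip

\noindent A countable group admits such an action if and only if it is
acylindrically hyperbolic. Indeed, $X$ may then be taken to be a Cayley graph
with respect to a possibly infinite generating set
\cite[Theorems 1.1 and 1.2]{Os}. We denote by $\Lambda\subset\partial X$ the set
of limit points of the orbit $Go$. It is infinite.

Let $\mu$ be a probability measure on $G$. The random walk $W_n$ is the product
of $n$ independent $\mu$-distributed increments, multiplied on the right. A
bounded function $u$ on $G$ is \emph{$\mu$-harmonic} if
$u(g)=\sum_s\mu(s)u(gs)$ for all $g$. We call $\mu$ \emph{non-elementary} if the
semigroup generated by its support is non-elementary, and \emph{generating} if
this semigroup is $G$.

\begin{defn}
(i) A \emph{compactification} of $G$ is a compact metrizable space
$\wG=G\cup\partial G$ which contains $G$ as a dense, open and discrete subset,
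and to which the left action of $G$ extends by homeomorphisms.

(ii) It is \emph{projective} if $g_ns\to z$ for every $s\in G$ whenever
$g_n\in G$ converges to $z\in\partial G$.

(iii) The \emph{Dirichlet problem for $\mu$ is solvable} in $\wG$ if every
$\varphi\in C(\partial G)$ has a unique continuous extension to $\wG$ which is
$\mu$-harmonic on $G$.
\end{defn}

Our first result is purely geometric.

\begin{thm}\label{t:comp}
There exist a projective compactification $\wG$ of $G$ and an equivariant
topological embedding $\iota:\Lambda\to\partial G$ with the following
properties.

\noindent{\rm(i)} For $g_n\in G$ and $\xi\in\Lambda$, we have
$g_n\to\iota(\xi)$ in $\wG$ if and only if $g_no\to\xi$.

\noindent{\rm(ii)} If $g_n\in G$ converges to $z\in\partial G$, then there is a
subsequence along which $g_n\iota(\xi)\to z$ for all $\xi\in\Lambda$ with at
most one exception.
\end{thm}

\begin{thm}\label{t:dir}
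Let $\wG$ be as in Theorem \ref{t:comp}, and let $\mu$ be any non-elementary
probability measure on $G$.

\noindent{\rm(i)} The walk $W_n$ converges almost surely to a point of
$\partial G$, and the Dirichlet problem for $\mu$ is solvable in $\wG$. Every
solution has vanishing gradient. In particular, the bounded $\mu$-harmonic
functions with vanishing gradient form an infinite-dimensional space.

\noindent{\rm(ii)} Suppose that $\mu$ is generating and has finite entropy. Then
every bounded $\mu$-harmonic function $u$ is the pointwise limit of
$\mu$-harmonic functions $u_n$ with vanishing gradient and
$\sup|u_n|\le\sup|u|$.
\end{thm}

Under a quantitative form of acylindricity we also obtain a rate. For $g,h\in G$
put
\[
\|g\|:=d(o,go)\qquad\text{and}\qquad\gp gh:=(go|ho)_o .
\]
We use the same bracket for points of $G\cup\Lambda$. For $R>0$ and
$g,g',s,s'\in G$, consider the inequality
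\begin{equation}\label{e:overlap}
\gp{gs}{g's'}\ \ge\ \big(\gp{g}{gs}\vee\gp{g'}{g's'}\big)+R .
\end{equation}
It forces the geodesics $[go,gso]$ and $[g'o,g's'o]$ to run together for a
distance $R$ (Lemma \ref{l:overlap}).

\begin{defn}
Let $G$ be finitely generated, with word length $|\cdot|$. We say that the
\emph{linear overlap condition} $\mathrm{LO}$ holds if there are $R>0$ and
$C_0\ge1$ such that \eqref{e:overlap} implies
$|g^{-1}g'|\le C_0(|s|+|s'|)$.
\end{defn}

\begin{thm}\label{t:rate}
Suppose that $G$ is finitely generated and $\mathrm{LO}$ holds. Then there is
$\alpha>0$ with the following property. For every symmetric, finitely supported
and generating $\mu$, there is an infinite-dimensional space of bounded
$\mu$-harmonic functions $u$ such that, for some $c=c(u)$,
\begin{equation}\label{e:rate}
|u(gs)-u(g)|\le c\,(1+|g|)^{-\alpha}\qquad\text{for all }g\in G\text{ and }|s|=1 .
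\end{equation}
\end{thm}

\begin{remark}
(i) Harmonic extensions of continuous functions on $\partial X$ need not have
vanishing gradient. Let $G=A*_CB$ act acylindrically and non-elementarily on its
Bass--Serre tree, with $C$ infinite. The indicator of the ends on one side of
the edge fixed by $C$ is continuous and $C$-invariant. Its harmonic extension is
non-constant and invariant under left multiplication by $C$, so \eqref{e:grad}
fails.

(ii) Acylindricity cannot be omitted. The group $F_2\times\Z$ acts
non-elementarily on a tree, but it has infinite center. Hence, on each of its
Cayley graphs, harmonic functions with vanishing gradient are constant; see
\cite[Section 3.1]{AGK}.
\end{remark}

The proofs rest on two notions of closeness in $G$. Two elements are close in
the first sense if they are far out in $G$ and differ by a comparatively small
right factor. This is the notion behind the Higson compactification \cite{Ro}.
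They are close in the second sense if their Gromov product is large. We need
non-trivial functions which are uniformly continuous in both senses. The danger
is that a chain of small steps of the two kinds might join any two points at
infinity. The main step, Proposition \ref{p:square}, uses acylindricity to
shorten such chains, and shows that the two notions together generate an
explicit uniform structure.

Section \ref{s:appl} contains the applications to Cayley graphs, mapping class
groups and manifolds. The last two are proved in Appendices \ref{s:A} and
\ref{s:B}. In Section \ref{s:sep} we construct the uniform structure and the
functions which separate points of $\Lambda$. The three theorems above are
proved in Section \ref{s:proofs}.

\medskip
\noindent\textbf{Notations.} We write $a\wedge b$ and $a\vee b$ for the minimum
and the maximum, and $\Delta$ for the diagonal of $G\times G$. For
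$A,B\subset G\times G$, the set $A\circ B$ consists of the pairs $(g,k)$ such
that $(g,h)\in A$ and $(h,k)\in B$ for some $h$. The constants
$\delta,R_0,R_1,C_0$ are fixed, while $c,c_1,c_2,\dots$ are local to each proof.

\section{Harmonic functions on Cayley graphs and covering manifolds}\label{s:appl}

\subsection{Cayley graphs}

The uniform measure on a finite symmetric generating set is generating and has
finite entropy. Thus Theorem \ref{t:dir} gives the following.

\begin{cor}\label{c:cayley}
Every locally finite Cayley graph of an acylindrically hyperbolic group carries
non-constant bounded harmonic functions whose gradient tends to zero at
infinity. Every bounded harmonic function on the graph is a pointwise limit of
uniformly bounded harmonic functions with vanishing gradient.
\end{cor}

\begin{example}
Corollary \ref{c:cayley} applies to $\mathrm{Out}(F_n)$ for $n\ge2$, to mapping
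class groups of closed orientable surfaces of positive genus, and to finitely
generated one-relator groups with at least three generators. See
\cite[Section 8]{Os} for these and other examples.
\end{example}

\begin{thm}\label{t:mcg}
Let $G$ be the mapping class group of a closed orientable surface of genus at
least two. Its action on the curve graph satisfies $\mathrm{LO}$. Consequently
there is $\alpha>0$ such that every locally finite Cayley graph of $G$ carries
an infinite-dimensional space of bounded harmonic functions satisfying
\eqref{e:rate}.
\end{thm}

\begin{remark}
We do not determine the best exponent $\alpha$. It cannot exceed $1$ when the
Floyd boundary is a point, as it is for mapping class groups outside low genus
\cite{KN}. Indeed, if \eqref{e:rate} holds with $\alpha>1$, then $u$ is
Lipschitz for the Floyd metric with weight $(1+r)^{-\alpha}$. So $u$ has a limit
at infinity, and it is constant by the maximum principle.
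\end{remark}

\subsection{Covering manifolds}

Because Theorem \ref{t:dir} allows measures of infinite support, it also applies
to the Laplace--Beltrami operator. No curvature assumption is needed.

\begin{thm}\label{t:mfd}
Let $M$ be a connected regular Riemannian cover of a closed manifold, whose deck
group $G$ is acylindrically hyperbolic. Let $\wG$ be as in Theorem \ref{t:comp}.
For every $\varphi\in C(\partial G)$ there is a bounded harmonic function $H$ on
$M$ such that
\[
H(g_nx)\to\varphi(z)\ \text{ locally uniformly in }x\in M,
\quad\text{whenever } g_n\to z\in\partial G .
\]
Moreover, $|\nabla H(x)|\to0$ as $x$ leaves compact subsets of $M$.
\end{thm}

\section{Overlaps of geodesics and a separation property}\label{s:sep}

\subsection{Overlaps}

The first lemma is a standard use of acylindricity; compare \cite{BF}.

\begin{lem}\label{l:overlap}
{\rm(i)} Suppose that \eqref{e:overlap} holds. Then any geodesics $[go,gso]$ and
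$[g'o,g's'o]$ contain points $p_1,p_2$ and $p_1',p_2'$, respectively, such that
\[
d(p_1,p_2)=d(p_1',p_2')=R\qquad\text{and}\qquad d(p_i,p_i')\le8\delta,\quad i=1,2 .
\]
{\rm(ii)} There is $R_0>0$ such that, for all $R\ge R_0$ and $s,s'\in G$, the
element $g^{-1}g'$ takes only finitely many values as $(g,g')$ ranges over the
solutions of \eqref{e:overlap}.
\end{lem}

\begin{proof}
(i) Put $x=go$, $y=gso$, $x'=g'o$, $y'=g's'o$ and $t=(x|y)_o\vee(x'|y')_o$. Let
$\tau\in\{t,t+R\}$. Since $(x|y)_o\le\tau\le(y|y')_o\le d(o,y)$, we have
\[
0\le d(o,y)-\tau\le d(o,y)-(x|y)_o=(o|x)_y\le d(x,y).
\]
So there is $p\in[x,y]$ with $d(y,p)=d(o,y)-\tau$. As
$(p|x)_y=d(y,p)\le(o|x)_y$, inequality \eqref{e:hyp} gives
$(p|o)_y\ge d(y,p)-\delta$. Together with the triangle inequality, this yields
\[
\tau\le d(o,p)\le\tau+2\delta\qquad\text{and}\qquad
(p|y)_o=\tfrac12\big(d(o,p)+\tau\big)\ge\tau .
\]
Define $p'\in[x',y']$ in the same way. Applying \eqref{e:hyp} twice, to the
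chain $p,y,y',p'$, we get $(p|p')_o\ge\tau-2\delta$. Hence
\[
d(p,p')=d(o,p)+d(o,p')-2(p|p')_o\le8\delta .
\]
The two values of $\tau$ give the required points.

(ii) Let $R_0$ be the constant $R$ in the definition of acylindricity for
$\eps=16\delta+2$. Fix geodesics $\sigma=[o,so]$ and $\sigma'=[o,s'o]$. Suppose
that $g^{-1}g'$ takes distinct values $k_1,k_2,\dots$. We apply (i) to $g\sigma$
and $g'\sigma'$. For each $n$ we obtain $q_{1,n},q_{2,n}\in\sigma$ and
$q'_{1,n},q'_{2,n}\in\sigma'$ with
\[
d(q'_{1,n},q'_{2,n})=R\qquad\text{and}\qquad d(q_{i,n},k_nq'_{i,n})\le8\delta .
\]
Since $\sigma$ and $\sigma'$ are compact, we may pass to a subsequence and
assume that $d(q_{i,n},q_{i,1})\le1$ and $d(q'_{i,n},q'_{i,1})\le1$ for all $n$
and $i=1,2$. Then each of the infinitely many elements $k_1^{-1}k_n$ moves both
$q'_{1,1}$ and $q'_{2,1}$ by at most $16\delta+2$. This contradicts
acylindricity.
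\end{proof}

We fix $R_0$ as in Lemma \ref{l:overlap}(ii). When $\mathrm{LO}$ is assumed, we
take $R_0$ so large that $\mathrm{LO}$ holds with $R=R_0$. For $s,s'\in G$,
define the finite set
\begin{equation}\label{e:F}
F(s,s'):=\{ss'^{-1}\}\cup
\big\{g^{-1}g':\ \eqref{e:overlap}\text{ holds with }R=R_0\big\}.
\end{equation}

\subsection{A uniform structure on the group}

Call a set $S\subset G\times G$ \emph{admissible} if it is symmetric, contains
$\Delta$, and, for each $s\in G$, contains $(g,gs)$ for all but finitely many
$g$. The intersection of two admissible sets is admissible.

\begin{lem}\label{l:adm}
For every admissible $S$ there is an admissible $S'\subset S$ with the following
property. If $s,s'\ne e$, $(g,gs)\in S'$, $(g',g's')\in S'$ and
$g^{-1}g'\in F(s,s')$, then $(g,g')\in S$.
\end{lem}

\begin{proof}
Let $B_1\subset B_2\subset\cdots$ be finite symmetric sets with union $G$, and
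put $\ell(s):=\min\{n:s\in B_n\}$. The sets
\[
F_n:=\bigcup_{s,s'\in B_n}\big(F(s,s')\cup F(s,s')^{-1}\big),\qquad
K_n:=\{g:\ (g,gk)\notin S\text{ for some }k\in F_n\}
\]
are finite. Define
\[
S':=\Delta\cup\big\{(g,h)\in S:\ g,h\notin K_{\ell(g^{-1}h)}\big\}.
\]
This set is symmetric because $\ell(s)=\ell(s^{-1})$. It is admissible because
$S$ is admissible and each $K_n$ is finite.

Let $g,g',s,s'$ be as in the statement and put $n=\ell(s)\vee\ell(s')$. Both
$g^{-1}g'$ and its inverse lie in $F_n$. If $n=\ell(s)$, then $g\notin K_n$, so
$(g,g')\in S$. If $n=\ell(s')$, then $g'\notin K_n$, so $(g',g)\in S$, and we
use the symmetry of $S$.
\end{proof}

For $D>0$ and an admissible set $S$, let
\[
V_D:=\Delta\cup\{(g,h):\gp gh\ge D\}\qquad\text{and}\qquad
U(D,S):=V_D\circ S\circ V_D .
\]
The set $U(D,S)$ is symmetric and contains both $V_D$ and $S$. By \eqref{e:hyp},
\begin{equation}\label{e:VV}
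V_{D+\delta}\circ V_{D+\delta}\subset V_D .
\end{equation}
The next proposition says that the sets $U(D,S)$ form a base of a uniform
structure on $G$.

\begin{prop}\label{p:square}
Let $D>0$ and let $S$ be admissible. Put $D':=D+R_0+3\delta$, and let $S'$ be
any set as in Lemma \ref{l:adm}. Then
\[
U(D',S')\circ U(D',S')\subset U(D,S).
\]
\end{prop}

\begin{proof}
By \eqref{e:VV}, the left hand side is contained in
$V_{D+\delta}\circ S'\circ V_{D'-\delta}\circ S'\circ V_{D+\delta}$. Using
\eqref{e:VV} again, it is enough to show that
\begin{equation}\label{e:swap}
S'\circ V_{D+R_0+2\delta}\circ S'\ \subset\ V_{D+\delta}\circ S\circ V_{D+\delta}.
\end{equation}
Let $(g,h)\in S'$, $(h,h')\in V_{D+R_0+2\delta}$ and $(h',g')\in S'$.

If $(g,h)\in V_{D+2\delta}$, then $(g,h')\in V_{D+\delta}$ by \eqref{e:VV}, and
$(h',g')\in S$. So $(g,g')$ belongs to the right hand side of \eqref{e:swap}.
The case $(h',g')\in V_{D+2\delta}$ is symmetric.

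In the remaining case, $s:=g^{-1}h$ and $s':=g'^{-1}h'$ are different from $e$,
and
\[
\gp g{gs}\vee\gp{g'}{g's'}<D+2\delta .
\]
If $h=h'$, then $g^{-1}g'=ss'^{-1}$. If $h\ne h'$, then
$\gp{gs}{g's'}\ge D+2\delta+R_0$, so \eqref{e:overlap} holds with $R=R_0$.
Either way $g^{-1}g'\in F(s,s')$. Lemma \ref{l:adm} now gives $(g,g')\in S$,
which proves \eqref{e:swap}.
\end{proof}

\subsection{Separating functions}

Let $\sA$ be the set of bounded real functions $f$ on $G$ such that
\begin{itemize}
\item[(A1)] $f(gs)-f(g)\to0$ as $g\to\infty$, for every $s\in G$;
\item[(A2)] $\omega_f(D):=\sup\{|f(g)-f(h)|:\gp gh\ge D\}\to0$ as $D\to\infty$.
\end{itemize}
Since $\gp gh\le\|g\|\wedge\|h\|$, finitely supported functions belong to $\sA$.
Since $|\gp{kg}{kh}-\gp gh|\le\|k\|$, the set $\sA$ is invariant under left
translations.

We will use the metrization lemma \cite[Chapter 6, Lemma 12]{Ke}. Let
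$U_0=G\times G$ and let $U_1,U_2,\dots$ be symmetric sets containing $\Delta$,
with $U_{n+1}\circ U_{n+1}\circ U_{n+1}\subset U_n$ for all $n$. The lemma
states that there is a pseudometric $\rho$ on $G$ such that
\begin{equation}\label{e:metr}
U_n\subset\{(g,h):\rho(g,h)<2^{-n}\}\subset U_{n-1},\qquad n\ge1 .
\end{equation}

\begin{prop}\label{p:sep}
Let $R_1:=R_0+4\delta$. For every $\xi\in\Lambda$ and $D>0$ there is
$f=f_{\xi,D}\in\sA$ with values in $[0,1]$ such that
\[
f(g)=0\ \text{ if }\gp g\xi\le D,\qquad f(g)=1\ \text{ if }\gp g\xi\ge D+R_1 .
\]
\end{prop}

\begin{proof}
Put $D_1:=D+R_1$, $A:=\{g:\gp g\xi\ge D_1\}$ and $B:=\{g:\gp g\xi\le D\}$. The
set $A$ is non-empty because $\xi\in\Lambda$. Fix $y\in A$ and let
\[
P:=\big\{(h,h'):\ \gp h\xi\le D+\delta,\ \ \gp{h'}\xi\ge D_1-\delta\big\}.
\]
This set does not meet $\Delta$. Let $(h,hs)\in P$. Since
$D_1-\delta>D+2\delta$, inequality \eqref{e:hyp} gives
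\[
\gp h{hs}\le D+2\delta\qquad\text{and}\qquad
\gp{hs}y\ge D_1-2\delta=D+2\delta+R_0 .
\]
Also $\gp ey=0$. Hence \eqref{e:overlap} holds with $R=R_0$ for
$(g,s,g',s')=(h,s,e,y)$. We have shown that
\begin{equation}\label{e:bad}
(h,hs)\in P\quad\Longrightarrow\quad h^{-1}\in F(s,y).
\end{equation}
So for each $s$, only finitely many pairs $(h,hs)$ lie in $P$. The same is then
true of the reflection of $P$ in the diagonal. Therefore there is an admissible
set $S_1$ disjoint from $P$, for example the complement of the union of $P$ and
its reflection.

Let $U_1:=U(D_1,S_1)$. We claim that $U_1\cap(B\times A)=\emptyset$. Indeed, let
$g\in B$ and $g'\in A$, and suppose that $(g,h)$ and $(h',g')$ belong to
$V_{D_1}$. By \eqref{e:hyp}, $\gp h\xi\le D+\delta$ and
$\gp{h'}\xi\ge D_1-\delta$. Thus $(h,h')\in P$, and so $(h,h')\notin S_1$.

Applying Proposition \ref{p:square} twice at each step, we obtain sets
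$U_n=U(D_n,S_n)$, $n\ge2$, with
\[
D_{n+1}=D_n+2(R_0+3\delta)\qquad\text{and}\qquad
U_{n+1}\circ U_{n+1}\circ U_{n+1}\subset U_n .
\]
Let $\rho$ be as in \eqref{e:metr}, and define
\[
f(g):=\big(1-4\rho(g,A)\big)\vee0 .
\]
Clearly $f=1$ on $A$. Since $\{\rho<1/4\}\subset U_1$, the claim shows that
$f=0$ on $B$. Finally, \eqref{e:metr} gives
\begin{equation}\label{e:mod}
|f(g)-f(h)|\le2^{2-n}\qquad\text{for all }(g,h)\in S_n\cup V_{D_n},\ n\ge1 .
\end{equation}
As each $S_n$ is admissible, \eqref{e:mod} implies (A1) and (A2).
\end{proof}

\begin{prop}\label{p:holder}
Suppose that $G$ is finitely generated and $\mathrm{LO}$ holds. There is
$\beta>0$, independent of $\xi$ and $D$, such that the function $f$ in
Proposition \ref{p:sep} can be chosen to satisfy, for some $c=c(f)$,
\begin{equation}\label{e:holder}
|f(g)-f(h)|\le c\,\bigg(e^{-\beta\gp gh}\wedge
\Big(\frac{|g^{-1}h|}{|g|\wedge|h|}\Big)^{\beta}\bigg),\qquad g,h\ne e .
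\end{equation}
\end{prop}

\begin{proof}
By $\mathrm{LO}$ and \eqref{e:F}, every $k\in F(s,s')$ satisfies
$|k|\le C_0(|s|+|s'|)$. For $\eps\in(0,1]$, the set
\[
S[\eps]:=\{(g,h):|g^{-1}h|\le\eps(|g|\wedge|h|)\}
\]
is admissible. If $S=S[\eps]$, then $S'=S[\eps/(4C_0)]$ has the property in
Lemma \ref{l:adm}. Indeed, with $k=g^{-1}g'$ and $m=|g|\wedge|g'|$, the
hypotheses of that lemma give
\[
|k|\le C_0(|s|+|s'|)\le\frac\eps4\big(|g|+|g'|\big)\le\frac\eps4\big(2m+|k|\big),
\]
and hence $|k|\le\eps m$.

If $(h,hs)\in P$, then $s\ne e$, and \eqref{e:bad} gives
$|h|\le C_0(1+|y|)|s|$. So $S[\eps_1]$ is disjoint from $P$ for
$\eps_1:=(2C_0(1+|y|))^{-1}$. In the proof of Proposition \ref{p:sep} we may
therefore take
\[
S_n=S\big[\eps_1(4C_0)^{-2(n-1)}\big],\qquad D_n=D_1+2(n-1)(R_0+3\delta).
\]
Now \eqref{e:holder} follows from \eqref{e:mod} and $0\le f\le1$, with
\[
\beta:=\frac{\log2}{2(R_0+3\delta)}\wedge\frac{\log2}{2\log(4C_0)} .\qedhere
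\]
\end{proof}

\section{Proofs of Theorems \ref{t:comp}, \ref{t:dir} and \ref{t:rate}}\label{s:proofs}

We use the following known results on random walks. Let $\mu$ be non-elementary.
\begin{itemize}
\item[(R1)] \cite[Theorem 1.1]{MT} Almost surely $W_no$ converges to a point
$W_\infty\in\partial X$. The law $\nu$ of $W_\infty$ has no atoms and satisfies
$\nu=\sum_s\mu(s)\,s\nu$.
\item[(R2)] \cite[Theorem 1.2]{MT} If $\mu$ has finite support, then there are
$K,L>0$ and $\theta\in(0,1)$ such that $\P(\|W_n\|\le Ln)\le K\theta^n$ for all
$n$.
\item[(R3)] \cite{CFFT} If $\mu$ is generating and has finite entropy, then
$(\partial X,\nu)$ is the Poisson boundary. Thus every bounded $\mu$-harmonic
function has the form $u(g)=\int\Phi(g\xi)\,\nu(d\xi)$ for a Borel function
$\Phi$ with $|\Phi|\le\sup|u|$.
\end{itemize}
The last result is needed only for Theorem \ref{t:dir}(ii).

\begin{proof}[\bf Proof of Theorem \ref{t:comp}]
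For $g_n\in G$ and $\xi\in\Lambda$, we write $g_n\to\xi$ when $g_no\to\xi$. In
that case $\gp{g_n}{g_m}\to\infty$ as $n,m\to\infty$. So by (A2), every
$f\in\sA$ extends to $\Lambda$ by $f(\xi):=\lim f(g_n)$, and the limit does not
depend on the sequence. The definition of the extended Gromov product gives
\begin{equation}\label{e:ext}
|f(x)-f(y)|\le\omega_f(D)\qquad\text{for all }x,y\in G\cup\Lambda
\text{ with }\gp xy>D .
\end{equation}

Let $\Lambda_0$ be a countable dense subset of $\Lambda$. Let $\sF\subset\sA$ be
the countable family consisting of the indicators of points of $G$ and of all
left translates of the functions $f_{\zeta,D}$, where $\zeta\in\Lambda_0$ and
$D\in\N$. Define
\[
\iota:G\cup\Lambda\to[0,1]^{\sF},\qquad\iota(x):=(f(x))_{f\in\sF}.
\]
We identify $G$ with $\iota(G)$ and let $\wG$ be its closure. This is a compact
metrizable space. Because $\sF$ contains the indicators, the points of $G$ are
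distinct and isolated in $\wG$, and $\iota(\Lambda)$ is contained in
$\partial G:=\wG\setminus G$. The group $G$ acts continuously on $[0,1]^\sF$ by
permuting the coordinates, and $\iota$ is equivariant. So $\wG$ is a
compactification. A sequence in $G$ which converges to a point of $\partial G$
leaves every finite set. Hence $\wG$ is projective by (A1).

\smallskip
(i) We prove that for $x_n\in G\cup\Lambda$ and $\xi\in\Lambda$,
\begin{equation}\label{e:iff}
\iota(x_n)\to\iota(\xi)\quad\Longleftrightarrow\quad\gp{x_n}\xi\to\infty .
\end{equation}
This contains (i), and it also shows that $\iota$ restricted to $\Lambda$ is
injective and a homeomorphism onto its image.

The implication from right to left follows from \eqref{e:ext}. Conversely, let
$D\in\N$. Choose $\zeta\in\Lambda_0$ with $\gp\xi\zeta>D+R_1+\delta$ and put
$f=f_{\zeta,D}$. If $g_m\to\xi$, then $\gp{g_m}\zeta\ge D+R_1$ for large $m$ by
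\eqref{e:hyp}. Hence $f(\xi)=1$. If $g\in G$ and $f(g)>0$, then $\gp g\zeta>D$,
so $\gp g\xi\ge D-\delta$. Approximating points of $\Lambda$ by elements of $G$
and using \eqref{e:hyp} once more, we see that $\gp x\xi\ge D-2\delta$ for every
$x\in G\cup\Lambda$ with $f(x)>0$. Now if $\iota(x_n)\to\iota(\xi)$, then
$f(x_n)\to1$, so $\liminf\gp{x_n}\xi\ge D-2\delta$. Since $D$ is arbitrary,
\eqref{e:iff} follows.

\smallskip
(ii) Let $g_n\to z\in\partial G$. Suppose that $\gp{g_n^{-1}}{\xi_0}$ is
unbounded for some $\xi_0\in\Lambda$. We then pass to a subsequence along which
it tends to infinity. For $\xi\ne\xi_0$, inequality \eqref{e:hyp} gives
$\gp{g_n^{-1}}\xi\le\gp\xi{\xi_0}+\delta$ for large $n$. So in every case we may
assume that
\[
m_\xi:=\sup_n\gp{g_n^{-1}}\xi<\infty
\]
for all $\xi\in\Lambda$ with at most one exception. Fix such a $\xi$ and
$f\in\sF$. It suffices to prove that $f(g_n\xi)-f(g_n)\to0$.

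For $g,y,y'\in G$, expanding the Gromov products gives
\begin{equation}\label{e:shift}
\gp{gy}{gy'}=\gp y{y'}+\|g\|-\gp{g^{-1}}y-\gp{g^{-1}}{y'}
\ \ge\ \gp y{y'}-\gp{g^{-1}}{y'} .
\end{equation}
Let $D>0$. Choose $y\in G$ with $\gp y\xi\ge D+m_\xi+2\delta$, and a sequence
$y_j\to\xi$ in $G$. For large $j$, inequality \eqref{e:hyp} gives
$\gp y{y_j}\ge D+m_\xi+\delta$ and $\gp{g_n^{-1}}{y_j}\le m_\xi+\delta$ for all
$n$. By \eqref{e:shift}, $\gp{g_ny}{g_ny_j}\ge D$. Letting $j\to\infty$, we
obtain
\[
|f(g_ny)-f(g_n\xi)|\le\omega_f(D)\qquad\text{for all }n .
\]
The element $y$ does not depend on $n$, so $f(g_ny)-f(g_n)\to0$ by (A1).
Therefore $\limsup_n|f(g_n\xi)-f(g_n)|\le\omega_f(D)$. We let $D\to\infty$ and
use (A2).
\end{proof}

The passage from Theorem \ref{t:comp}(ii) to the Dirichlet problem is the
classical one; see \cite{Ba95,Ka00,Wo}.

\begin{proof}[\bf Proof of Theorem \ref{t:dir}]
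(i) By (R1) and Theorem \ref{t:comp}(i), almost surely $W_\infty\in\Lambda$ and
$W_n\to\iota(W_\infty)$ in $\wG$. For $\varphi\in C(\partial G)$ define
\begin{equation}\label{e:poisson}
u_\varphi(g):=\int_\Lambda\varphi\big(g\,\iota(\xi)\big)\,\nu(d\xi),\qquad g\in G .
\end{equation}
This function is $\mu$-harmonic because $\nu=\sum_s\mu(s)\,s\nu$.

Let $g_n\to z\in\partial G$. Since $\nu$ has no atoms, Theorem \ref{t:comp}(ii)
shows that every subsequence has a further subsequence along which
$g_n\iota(\xi)\to z$ for $\nu$-almost every $\xi$. By dominated convergence,
$u_\varphi(g_n)\to\varphi(z)$. Thus $u_\varphi$ is a continuous extension of
$\varphi$. If $u$ is any continuous extension which is $\mu$-harmonic on $G$,
then $u(g)=\E\,u(gW_n)\to u_\varphi(g)$. This proves uniqueness.

Suppose that $|u_\varphi(g_ns)-u_\varphi(g_n)|\ge\eps>0$ for some $s\in G$ and
some $g_n\to\infty$. By compactness we may assume that $g_n\to z\in\partial G$.
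Since $\wG$ is projective, both terms tend to $\varphi(z)$, a contradiction.
Hence $u_\varphi$ has vanishing gradient. Finally, $\varphi\mapsto u_\varphi$ is
injective and $\partial G\supset\iota(\Lambda)$ is infinite, so the solutions
form an infinite-dimensional space.

(ii) Let $\Phi$ be as in (R3). Since $\iota$ is an embedding of $\Lambda$, there
is a Borel function $\Psi$ on $\partial G$ with $\Psi\circ\iota=\Phi$ on
$\Lambda$ and $|\Psi|\le\sup|u|$. Choose $a_g>0$ with $\sum_ga_g=1$, and let
$\lambda$ be the image of $\sum_ga_g\,g\nu$ under $\iota$. There are
$\varphi_n\in C(\partial G)$ with $|\varphi_n|\le\sup|u|$ and
$\varphi_n\to\Psi$ in $L^1(\lambda)$. For every $g\in G$,
\[
|u_{\varphi_n}(g)-u(g)|\le a_g^{-1}\|\varphi_n-\Psi\|_{L^1(\lambda)}\to0 .
\]
So $u_n:=u_{\varphi_n}$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:rate}]
Let $f$ be as in Proposition \ref{p:holder}, extended to $\Lambda$. By (R1),
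\[
u(g):=\E f(gW_\infty)=\lim_{n\to\infty}\E f(gW_n)
\]
is a bounded $\mu$-harmonic function. We estimate $u-f$.

Let $W'_m$ be an independent copy of $W_m$. Since $\mu$ is symmetric,
$W_m^{-1}W_m'$ has the law of $W_{2m}$. By the triangle inequality and (R2), for
every $g\in G$,
\[
\P\big(\|gW_m\|\le Lm\big)^2\le\P\big(\|W_m^{-1}W_m'\|\le2Lm\big)\le K\theta^{2m}.
\]
Choose $l$ such that $|s|\vee\|s\|\le l$ on the support of $\mu$. Then
$\gp{gW_m}{gW_{m+1}}\ge\|gW_m\|-l$. By the first bound in \eqref{e:holder},
\begin{equation}\label{e:tail}
|u(g)-\E f(gW_n)|\le c_1\sum_{m\ge n}\E\,e^{-\beta\|gW_m\|}
\le c_1\sum_{m\ge n}\big(e^{-\beta Lm}+\sqrt K\,\theta^m\big)\le c_2e^{-c_3n},
\end{equation}
uniformly in $g$. Let $|g|\ge4l^2$ and $n=\lfloor|g|^{1/2}\rfloor$. Then
$|W_n|\le l|g|^{1/2}\le|g|/2$, and the second bound in \eqref{e:holder} gives
$|f(gW_n)-f(g)|\le c_4|g|^{-\beta/2}$. Combining this with \eqref{e:tail}, we
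obtain
\begin{equation}\label{e:uf}
|u(g)-f(g)|\le c_5(1+|g|)^{-\beta/2}\qquad\text{for all }g\in G .
\end{equation}
Now \eqref{e:rate} with $\alpha=\beta/2$ follows from \eqref{e:uf} and
\eqref{e:holder}.

It remains to see that these functions span an infinite-dimensional space. Let
$\xi_1,\dots,\xi_k\in\Lambda$ be distinct. For $D$ large, the functions
$f_i=f_{\xi_i,D}$ satisfy $f_i(\xi_i)=1$ and $f_i(\xi_j)=0$ for $j\ne i$. By
\eqref{e:uf}, the corresponding $u_i$ has the same limit as $f_i$ along any
sequence converging to $\xi_j$. Hence $u_1,\dots,u_k$ are linearly independent.
\end{proof}

\appendix

\section{Proof of Theorem \ref{t:mcg}}\label{s:A}

Let $\Sigma$ be the surface and $X$ its curve graph. The graph $X$ is hyperbolic
and the action of $G$ is non-elementary \cite{MM1}. The action is acylindrical
by \cite{Bo}.

Fix a complete marking $\mathsf m$ of $\Sigma$, and let $o$ be one of its base
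curves. Let $Y$ range over the isotopy classes of connected essential
subsurfaces other than pairs of pants, including annuli and $\Sigma$ itself.
Write $d_Y(g,h)$ for the distance between the subsurface projections of
$g\mathsf m$ and $h\mathsf m$ to $Y$. Each $d_Y$ satisfies the triangle
inequality, and $|d_\Sigma(g,h)-d(go,ho)|$ is bounded. We use two results of
Masur and Minsky \cite[Theorems 3.1 and 6.12, and Section 7]{MM2}.
\begin{itemize}
\item[(M1)] There is $b>0$ such that, if $Y\ne\Sigma$ and $d_Y(g,h)>b$, then
every geodesic $[go,ho]$ passes within distance $b$ of $\partial Y$. Here
$\partial Y$ is a subset of $X$ of diameter at most $1$.
\item[(M2)] Put $[t]_K:=t$ if $t\ge K$ and $[t]_K:=0$ otherwise. For every
sufficiently large $K$ there is $c\ge1$ such that for all $g,h\in G$,
\[
c^{-1}|g^{-1}h|-c\ \le\ \sum_Y[d_Y(g,h)]_K\ \le\ c\,|g^{-1}h|+c .
\]
\end{itemize}

Suppose that \eqref{e:overlap} holds with $R=\delta+2b+2$. As before, put
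$x=go$, $y=gso$, $x'=g'o$, $y'=g's'o$ and $t=(x|y)_o\vee(x'|y')_o$. We first
show that the geodesics $[x,x']$ and $[y,y']$ are far apart.

Let $q\in[y,y']$. Since $d(o,q)\ge d(o,y')-d(q,y')$, we have
$(q|y)_o\ge(y|y')_o\ge t+R$. Let $p\in[x,x']$. Since $(x|x')_p=0$, inequality
\eqref{e:hyp} gives $(v|o)_p\le\delta$ for some $v\in\{x,x'\}$. That is,
$d(o,v)\ge d(o,p)+d(p,v)-2\delta$. It follows that
$(p|y)_o\le(v|y)_o+\delta\le t+\delta$. Therefore
\[
d(p,q)\ge(q|y)_o-(p|y)_o\ge R-\delta=2b+2 .
\]

Hence, for $Y\ne\Sigma$, the two geodesics cannot both pass within distance $b$
of $\partial Y$. By (M1), either $d_Y(g,g')\le b$ or $d_Y(gs,g's')\le b$. In
both cases
\begin{equation}\label{e:dY}
d_Y(g,g')\le d_Y(g,gs)+d_Y(g',g's')+K
\end{equation}
for every $K\ge b$. Lemma \ref{l:overlap}(i) gives
$d(x,x')\le d(x,y)+d(x',y')+8\delta$. So \eqref{e:dY} also holds for $Y=\Sigma$
when $K$ is large enough. Fix such a $K$, large enough for (M2).

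If $d_Y(g,g')\ge3K$, then by \eqref{e:dY} one of $d_Y(g,gs)$ and $d_Y(g',g's')$
is at least $d_Y(g,g')/3\ge K$. Thus
\[
[d_Y(g,g')]_{3K}\le3\,[d_Y(g,gs)]_K+3\,[d_Y(g',g's')]_K .
\]
Summing over $Y$ and applying (M2) with the thresholds $K$ and $3K$, we get
$|g^{-1}g'|\le c_1(|s|+|s'|+1)$. Finally $s\ne e$, since otherwise
$\gp{gs}{g's'}\le\|g\|=\gp g{gs}$, contrary to \eqref{e:overlap}. This proves
$\mathrm{LO}$. The last assertion follows from Theorem \ref{t:rate}, because any
two word lengths on $G$ are comparable. \qed

\section{Proof of Theorem \ref{t:mfd}}\label{s:B}

Fix $x_0\in M$. We use the discretization of Brownian motion due to Lyons and
Sullivan \cite{LS}, in the following form \cite{Ka92,BL}. There is a probability
measure $\mu$ on $G$ with full support such that the map
$H\mapsto(H(gx_0))_{g\in G}$ is a bijection from the bounded harmonic functions
on $M$ onto the bounded $\mu$-harmonic functions on $G$.

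Let $H$ correspond to the function $u_\varphi$ in \eqref{e:poisson}, and let
$g_n\to z\in\partial G$. The functions $x\mapsto H(g_nx)$ are harmonic and
uniformly bounded. By interior elliptic estimates, they form a relatively
compact family in $C^1_{\rm loc}(M)$. Any limit point $H_\infty$ is bounded and
harmonic. Since $\wG$ is projective and $u_\varphi$ solves the Dirichlet
problem,
\[
H_\infty(sx_0)=\lim_nu_\varphi(g_ns)=\varphi(z)\qquad\text{for all }s\in G .
\]
The restriction map is injective, so $H_\infty$ is the constant $\varphi(z)$.
Hence
\begin{equation}\label{e:C1}
H(g_n\,\cdot\,)\to\varphi(z)\qquad\text{in }C^1_{\rm loc}(M).
\end{equation}

Now let $x_n$ leave every compact subset of $M$. Write $x_n=g_ny_n$ with $y_n$
in a fixed compact set. Then $g_n\to\infty$, so every subsequence has a further
subsequence which converges to a point of $\partial G$. Along it,
$|\nabla H(x_n)|\to0$ by \eqref{e:C1}, because $G$ acts by isometries. Therefore
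$|\nabla H(x_n)|\to0$ along the whole sequence. \qed

\end{document}
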